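\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem,microtype}
\usepackage[bf,font=small]{caption}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}{Fact}
\newtheorem{puzzle}{Puzzle}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\bp}{bp}
\newcommand{\CIS}{\mathrm{CIS}}
\newcommand{\tOmega}{\tilde{\Omega}}

\begin{document}

\begin{center}
{\huge Unambiguous DNFs from Leading Zeros}\\[8mm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
\noindent\small
{\bf Abstract.}~
We write down an unambiguous DNF of width at most $4n$ for which every equivalent CNF has width at least $n^2$. This reproves the main theorem of Balodis, Ben-David, G\"o\"os, Jain, and Kothari, with no logarithmic loss. The formula is a pared-down form of a recent function of Ben-David and Kothari. Its analysis takes two short paragraphs and uses no probability and no outside result. The same formula leads to a one-page proof of Pabbaraju's optimal bound for the Alon--Saks--Seymour problem, in which a count of leading zeros and Shearer's inequality replace the lifting theorem.
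\end{quote}

\section{The puzzle}

Call a DNF \emph{unambiguous} if no input satisfies two of its terms. The \emph{width} of a DNF or CNF is the largest number of literals in one of its terms or clauses. We compare two measures of a boolean function $f$:
\begin{itemize}[noitemsep,label=$-$]
\item $\UC_1(f)$, the smallest width of an unambiguous DNF computing $f$;
\item $\C_0(f)$, the smallest width of a CNF computing $f$, also called its $0$-certificate complexity.
\end{itemize}
A folklore argument limits the gap between them; see~\cite{Goos15}.

\begin{fact}\label{fact}
Every boolean function $f$ satisfies $\C_0(f)\leq\UC_1(f)^2$.
\end{fact}

\begin{puzzle}[\cite{Goos15,BBGJK}]\label{puzzle}
Is the exponent $2$ in Fact~\ref{fact} best possible?
\end{puzzle}

After separations with exponents $1.12$~\cite{Goos15} and $1.22$~\cite{BHT17}, Balodis et al.~\cite{BBGJK} answered yes: their main theorem provides functions with $\C_0(f)\geq\tOmega(\UC_1(f)^2)$, where $\tOmega$ suppresses polylogarithmic factors. They build a partial function from a pseudorandom hypergraph and make it total using cheat sheets~\cite{ABK16}.

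Two shorter routes appeared in 2026. Pabbaraju~\cite{Pab26} removed the logarithms with a direct probabilistic construction, a variant of which is due to Ambainis, Iraids, and Kokainis~\cite{AIK26}. Ben-David and Kothari~\cite{BK26}, while separating randomised query complexity from certificate complexity, gave an explicit function with $\UC_1(f)=O(n\log n)$ and $\C_0(f)=\Omega(n^2)$. These are the simplest proofs we know of.

\bigskip\noindent
{\bf Our aim} is a proof that needs less than either of them and is both explicit and free of logarithms. It is given in full in Section~\ref{sec:dnf}, which can be read on its own.

\section{Our contributions}

We prove the following two statements. In the second, $\chi(G)$ is the chromatic number of $G$, and $\bp(G)$ is the least number of bicliques (complete bipartite subgraphs) that partition its edges.

\begin{theorem}\label{thm:dnf}
For every $n\geq2$ there is an explicit boolean function $f$ with $\UC_1(f)\leq 4n$ and $\C_0(f)\geq n^2$. In particular, $\C_0(f)\geq\UC_1(f)^2/16$.
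\end{theorem}

\begin{theorem}\label{thm:graph}
For every $n\geq 2$ there is an explicit graph $G$ with $\bp(G)\leq 2^{32n}$ and $\chi(G)\geq 2^{n^2}$.
\end{theorem}

Theorem~\ref{thm:dnf} implies the main theorem of~\cite{BBGJK}, and Theorem~\ref{thm:graph} implies its principal application. Apart from explicitness and the constants, both were first proved in~\cite{Pab26}. Our contribution is the simpler proofs.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\toprule
\bf Reference & \bf $\C_0(f)$ & \bf Construction uses & \bf Analysis uses\\
\midrule
Balodis et al.~\cite{BBGJK} & $\tOmega(k^2)$ & hashing, cheat sheets & Chebyshev, random hitting set\\
Pabbaraju~\cite{Pab26} & $\Omega(k^2)$ & random orderings & tail bound, union bound\\
Ambainis et al.~\cite{AIK26} & $\Omega(k^2)$ & random lists & tail bound, union bound\\
Ben-David, Kothari~\cite{BK26} & $\Omega(k^2/\log^2k)$ & lists of names, cards & Markov, union bound\\
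\midrule
\bf This work & $\geq k^2/16$ & lists of bits & one count per row\\
\bottomrule
\end{tabular}
\caption{Solutions to Puzzle~\ref{puzzle}, where $k=\UC_1(f)$.}
\label{tab}
\end{table}

\subsection{Comparison with earlier proofs}

Table~\ref{tab} lists the ingredients of each proof. Ours shares its main ideas with two of them.

In~\cite{Pab26} there are $n$ blocks of $n$ variables. Two blocks are compared by scanning both until one shows a $1$, and a term asserts that one block wins all its comparisons. The lower bound comes from the all-zero input, one block at a time. We keep these features. Because a block there uses the same $n$ variables in every comparison, the scanning orders are drawn at random, and bounding the width takes a tail estimate and a union bound over all half-size subsets of a block.

The closest work is~\cite{BK26}. There, $2n$ countries with $n$ athletes each compete in pairwise races, and every race has its own result list of athletes' names and blanks. A champion is the first athlete to finish in each of her races, is preceded by fewer than $n$ blanks in total, and has filled in a card recording her positions. Three ideas that we use appear in that paper: separate lists for each pair, a budget on the total number of leading blanks, and fooling a certificate at the first position it has not read.

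We observe that the athletes, their names, and their cards, which serve the algorithms of~\cite{BK26}, can all be dropped for Puzzle~\ref{puzzle}. We replace each result list by two bit strings, one for each side. With no names or cards to encode, the logarithm disappears. Moreover, each variable now has a single owner, so we can charge the owners separately, and there is no need to search for an athlete with an unread card and lightly read races. The price, compared with~\cite{Pab26}, is that we use about $n^3$ variables instead of $n^2$. The number of variables plays no role in Puzzle~\ref{puzzle}.

\subsection{Applications: Alon--Saks--Seymour and clique vs.\ independent set}

Interest in Puzzle~\ref{puzzle} comes largely from two older questions.
\begin{description}
\item[Alon--Saks--Seymour.] How fast can $\chi(G)$ grow with $\bp(G)$? The conjectured bound $\bp(G)+1$ was refuted by Huang and Sudakov~\cite{HS12}, while $\chi(G)\leq\exp(O(\log^2\bp(G)))$ always holds~\cite{MV09}.
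\item[Clique vs.\ independent set.] In the problem $\CIS_H$, one player knows a clique of a graph $H$, the other knows an independent set, and they must decide whether the two meet. If $H$ has $B$ vertices, then $O(\log^2B)$ bits of communication suffice~\cite{Yan91}. Is it cheaper to certify that the sets are disjoint? The cost of doing so, the \emph{conondeterministic complexity}, is the logarithm of the least number of rectangles whose union is the set of disjoint pairs.
\end{description}
Theorem~\ref{thm:graph} matches the first upper bound up to the constant in the exponent. By a standard reduction it also matches the second.

\begin{corollary}\label{cor:cis}
For every $n\geq2$ there is a graph $H$ on at most $2^{32n}$ vertices such that $\CIS_H$ has conondeterministic complexity at least $n^2$.
\end{corollary}

Passing from formulas to graphs has so far been the technical step. Balodis et al.\ invoke the lifting theorem of~\cite{GLMWZ16}. Pabbaraju proves a lifting theorem for his particular formula, with a gadget over $\mathbb{Z}_8$ and eigenvalue estimates involving elementary symmetric polynomials; he reports having tried the XOR gadget without success. For the present formula XOR works, as we show in Section~\ref{sec:graph}.

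\paragraph{Other related work.}
Defining adjacency by the set of coordinates where two vertices differ, and turning subcubes into bicliques, is the method of~\cite{HS12}. The plan of bounding the density of independent sets is also that of~\cite{Pab26}. Our use of Shearer's inequality follows Chattopadhyay, Mande, and Sherif~\cite{CMS20}, who applied it to the XOR lift of the function that detects a sink in a tournament.

\section{Quadratic solution to Puzzle~\ref{puzzle}}\label{sec:dnf}

For all integers $n\geq2$ and $m\geq1$ we define a DNF $F=F_{n,m}$ such that
\begin{align}
&\text{$F$ is unambiguous and has width at most $2(n+m)$,}\label{eq:ub}\\
&\text{every CNF equivalent to $F$ has width at least $nm$.}\label{eq:lb}
\end{align}
Theorem~\ref{thm:dnf} is the case $m=n$.

An input is an $n\times n$ matrix with empty diagonal whose entries $x_{ij}$, $i\neq j$, are $m$-bit strings. The formula $F$ has one term for each $i\in[n]$ and each tuple $t=(t_j)_{j\neq i}$ of nonnegative integers with $\sum_jt_j<m$, namely
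\[
T_{i,t}~\coloneqq~\bigwedge_{j\neq i}\big(\,x_{ij}\text{ begins with }0^{t_j}1\ \text{ and }\ x_{ji}\text{ begins with }0^{t_j}0\,\big).
\]
For example, with $n=m=4$, the term for $i=1$ and $t=(2,0,1)$ fixes these bits:
\[
\begin{pmatrix}
 & \texttt{001*} & \texttt{1***} & \texttt{01**}\\
\texttt{000*} & & \texttt{****} & \texttt{****}\\
\texttt{0***} & \texttt{****} & & \texttt{****}\\
\texttt{00**} & \texttt{****} & \texttt{****} &
\end{pmatrix}.
\]

\begin{claim}
$F$ satisfies \eqref{eq:ub}.
\end{claim}
\begin{proof}
The term $T_{i,t}$ has $2\sum_{j\neq i}(t_j+1)\leq2(m+n)$ literals. If $x$ satisfies it, then $x_{ij}>x_{ji}$ as binary numbers for every $j\neq i$. This cannot hold for two different indices $i$, so $x$ determines $i$. It also determines $t$, since $t_j$ is the number of leading zeros of $x_{ij}$.
\end{proof}

\begin{claim}
$F$ satisfies \eqref{eq:lb}.
\end{claim}
\begin{proof}
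The all-zero input falsifies $F$, so it falsifies some clause of any equivalent CNF. That clause is the OR of a set $S$ of unnegated variables. We show that $S$ contains at least $m$ variables from each of the $n$ rows. Suppose it contains fewer from row $i$. For $j\neq i$, let $t_j$ be the length of the longest prefix of $x_{ij}$ whose variables all lie in $S$. Then $\sum_jt_j<m$, so each $x_{ij}$ has a variable in position $t_j+1$, and this variable is not in $S$. Set these $n-1$ variables to $1$ and all others to $0$. The resulting input satisfies $T_{i,t}$ but falsifies the clause, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:dnf}.

\section{Application: Chromatic number vs.\ biclique partitions}\label{sec:graph}

We need one standard inequality. For a subset $A$ of a boolean cube, let $\mu(A)$ denote the fraction of that cube that it occupies.

\begin{lemma}[Shearer's inequality~\cite{CGFS86}]\label{lem:shearer}
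Let $S_1,\dots,S_n\subseteq[N]$ cover each element of $[N]$ exactly twice. Let $A\subseteq\{0,1\}^N$, and let $A_i\subseteq\{0,1\}^{S_i}$ be its projection to $S_i$. Then $\mu(A)^2\leq\prod_i\mu(A_i)$.
\end{lemma}
\begin{proof}
We recall the usual entropy argument. Assume $A\neq\emptyset$ and let $X$ be uniform on $A$. By the chain rule, and since conditioning does not increase entropy,
\[
\sum_i\log_2|A_i|~\geq~\sum_i\mathrm{H}(X_{S_i})~\geq~\sum_i\sum_{v\in S_i}\mathrm{H}(X_v\mid X_1,\dots,X_{v-1})~=~2\,\mathrm{H}(X)~=~2\log_2|A|.
\]
Now subtract $\sum_i|S_i|=2N$ from both ends.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}}

Let $m\coloneqq7n$ and $F\coloneqq F_{n,m}$, which has width at most $k\coloneqq16n$. The vertices of $G$ are all the inputs to $F$, and
\[
\{a,b\}\text{ is an edge}\quad\Longleftrightarrow\quad F(a\oplus b)=1,
\]
where $\oplus$ is bitwise XOR. There are no loops, as $F$ rejects the all-zero input. We bound the two parameters in turn.

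\begin{claim}
$\bp(G)\leq 4^k=2^{32n}$.
\end{claim}
\begin{proof}
The terms of $F$ define disjoint subcubes of density at least $2^{-k}$, so there are at most $2^k$ terms. Assign each edge $\{a,b\}$ to the unique term that $a\oplus b$ satisfies. A term fixes a set $D$ of at most $k$ variables to a nonzero pattern $\tau$. Its edges are partitioned by the bicliques with sides $\{a:a|_D=u\}$ and $\{b:b|_D=u\oplus\tau\}$, one for each unordered pair $\{u,u\oplus\tau\}\subseteq\{0,1\}^D$. There are at most $2^k$ such pairs.
\end{proof}

\begin{claim}\label{cl:ind}
Every independent set $A$ of $G$ has $\mu(A)\leq2^{-n^2}$. Hence $\chi(G)\geq2^{n^2}$.
\end{claim}
\begin{proof}
Call a row of $n-1$ strings \emph{late} if its strings have at least $m$ leading zeros in total, where $0^m$ has $m$ leading zeros. For a late row we can choose integers $t_j\geq0$ summing to exactly $m$ so that the $j$-th string begins with $0^{t_j}$. Each such tuple accounts for a $2^{-m}$ fraction of all rows, so the fraction of rows that are late is at most
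\[
\binom{m+n-2}{n-2}\,2^{-m}~\leq~\binom{8n}{n}\,2^{-7n}~\leq~(8e/128)^n~\leq~4^{-n}.
\]

Suppose $a,b\in A$ agree on column $i$, so that column $i$ of $a\oplus b$ is zero. Then row $i$ of $a\oplus b$ is late. Otherwise $a\oplus b$ would satisfy $T_{i,t}$, where $t$ lists the numbers of leading zeros in that row, and $\{a,b\}$ would be an edge. Fixing $a$ and varying $b$, we see that each value of column $i$ occurs in $A$ together with at most a $4^{-n}$ fraction of the possible values of row $i$.

Let $S_i$ consist of the variables in row $i$ and column $i$. We have shown that the projection $A_i$ of $A$ to $S_i$ has $\mu(A_i)\leq4^{-n}$. Each bit of $x_{ij}$ lies in exactly two of these sets, $S_i$ and $S_j$. Lemma~\ref{lem:shearer} therefore gives $\mu(A)^2\leq4^{-n^2}$.
\end{proof}

\begin{remark}
The graphs of~\cite{Pab26} have only $2^{O(n^2)}$ vertices. Sampling recovers this, at the cost of explicitness. Let $B\coloneqq\bp(G)$. Deleting one side of each biclique in an optimal partition leaves an independent set, and every independent set lies inside one of the at most $2^B$ sets obtained this way. In particular $2^B\geq\chi(G)$, so $B\geq4$. Draw $M\coloneqq2^{n^2}$ vertices uniformly and independently. By Claim~\ref{cl:ind}, the probability that one of these sets receives at least $B$ draws is at most $2^B\binom MB M^{-B}\leq2^B/B!<1$. So some induced subgraph on at most $2^{n^2}$ vertices has chromatic number at least $M/B\geq2^{n^2-32n}$, and its biclique partition number is at most $B$.
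\end{remark}

\subsection{Proof of Corollary~\ref{cor:cis}}

We spell out the known reduction; see~\cite{HS12,BLT14}. Partition the edges of $G$ into bicliques with sides $(L_s,R_s)$, $s\in[B]$, where $B\leq2^{32n}$. Let $H$ have vertex set $[B]$, with distinct $s,s'$ adjacent when $L_s\cap L_{s'}\neq\emptyset$. For a vertex $a$ of $G$, the set $K_a\coloneqq\{s:a\in L_s\}$ is a clique of $H$. The set $I_a\coloneqq\{s:a\in R_s\}$ is independent: if distinct $s,s'\in I_a$ had $b\in L_s\cap L_{s'}$, the edge $\{a,b\}$ would be covered twice. Also $K_a\cap I_a=\emptyset$.

Given rectangles whose union is the set of disjoint pairs, colour each $a$ by a rectangle containing $(K_a,I_a)$. If $a$ and $b$ get the same colour, that rectangle also contains $(K_a,I_b)$ and $(K_b,I_a)$. Both pairs are then disjoint, so no biclique joins $a$ to $b$. The colouring is thus proper, and there are at least $\chi(G)\geq2^{n^2}$ rectangles.\qed

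\end{document}
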